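\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The algebraic degree as a Laplace expansion]
{The algebraic degree in semidefinite programming as a Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Graf von Bothmer and Ranestad for the
algebraic degree in semidefinite programming. Counting the functions on a
conormal variety turns the formula into the Laplace expansion of a Vandermonde
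determinant.
\end{abstract}
\maketitle

\section{The formula for the algebraic degree}

Put $N=\binom{n+1}2$ and fix integers $0<r<n$ and $0<m<N$. Choose a general
$(m+1)$-dimensional space $L$ of complex symmetric $(n\times n)$-matrices, and
write $Y_r\subset\P(L)$ for the locus where the rank is at most $r$. The
\emph{algebraic degree} $\delta(m,n,r)$ is the degree of the dual variety
$Y_r^*$ if that variety is a hypersurface, and is zero otherwise. Nie, Ranestad
and Sturmfels \cite{NRS} showed that it governs the degree of a rank $r$
optimal solution of a generic semidefinite program.

Graf von Bothmer and Ranestad \cite{BR} computed it in terms of the numbers
$$\psi_{0,j}=2^{j-1},\qquad
\psi_{i,j}=\sum_{\nu=i}^{j-1}\binom{i+j-2}{\nu}\quad(0<i<j).$$
For a set $I=\{i_1<\dots<i_\ell\}$ of positive integers, put
$|I|=i_1+\dots+i_\ell$ and $i_0=0$, and define
$$\psi_I=\begin{cases}
\Pf(\psi_{i_a,i_b})_{1\le a<b\le\ell}&\text{for $\ell$ even,}\\
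\Pf(\psi_{i_a,i_b})_{0\le a<b\le\ell}&\text{for $\ell$ odd.}
\end{cases}$$

\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{main}
With $I^c=\{1,\dots,n\}\setminus I$, we have
$$\delta(m,n,r)=\sum_I\psi_I\psi_{I^c},$$
summed over the subsets $I\subset\{1,\dots,n\}$ with $n-r$ elements and
$|I|=m$.
\end{theorem}

The proof in \cite{BR} desingularizes a conormal variety and pushes the
computation down to Segre classes on a Grassmannian. It then quotes from
\cite{LLT} the Schur expansion of the Segre classes of a symmetric square, the
Pfaffian formula for its coefficients (see also \cite{P}), and the duality of
Schubert classes. The account in \cite{MMMSV} takes the same route, and the
formulas of \cite{H,HGV} start from the same integral on the Grassmannian.

The proof below needs none of these steps. Once $\delta$ is identified with a
bidegree, it uses only the Hilbert polynomial, highest weights and Weyl's
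dimension formula for $\GL_n$, and calculus. In particular, the Pfaffians are
derived and not quoted.

Reading off a degree from Weyl's formula is the method of Kazarnovskii \cite{K}
and Brion \cite{B}. It has given integral formulas for the degrees of
determinantal varieties and of spherical nilpotent orbit closures
\cite{KO,N,NOZ}. Our variety $C$ is such an orbit closure, and no novelty is
claimed for the decomposition of its coordinate ring in Section~\ref{ring}
(cf.\ \cite{N}). The passage from an integral to a Pfaffian in
Section~\ref{proof} is de Bruijn's \cite{dB}. What we add is that these ideas,
joined by one Laplace expansion, give Theorem~\ref{main}.

\section{The Hilbert function of a conormal variety}

We identify the space of symmetric matrices with its dual by the pairing
$\tr(ST)$. The symmetric matrices of a given rank form one $\GL_n$-orbit. Its
tangent space at $T$ consists of all matrices $AT+TA^\top$, and the annihilator
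of this space is $\{S: ST=0\}$. Hence
$$C=\overline{\{(S,T):\ \rank T=r,\ ST=0\}}$$
is the closure of a conormal bundle, and is irreducible of dimension $N$. It
defines a variety $\P C\subset\P^{N-1}\times\P^{N-1}$ of dimension $N-2$. Let
$H_1$ and $H_2$ be the hyperplane classes of the two factors. The following
standard fact is in \cite[Theorems 10 and 13]{NRS}; we recall the argument.

\begin{proposition}\label{bidegree}
$\delta(m,n,r)=H_1^{m-1}H_2^{N-m-1}\cdot\P C$.
\end{proposition}

\begin{proof}
Let $Z\subset\P C$ be cut out by the $N-m-1$ linear conditions $T\in L$. By
Bertini's theorem, $\P(L)$ is transversal to every rank stratum, and $Z$ is
empty or reduced of pure dimension $m-1$, with $\rank T=r$ on a dense subset.
By transversality, $S|_L\ne0$ for all $(S,T)\in Z$. So $(S,T)\mapsto S|_L$ is a
morphism $\pi:Z\to\P(L^*)$, and it pulls the hyperplane class back to $H_1$.
Transversality also shows that, when $\rank T=r$, each hyperplane of $\P(L)$
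tangent to $Y_r$ at $T$ comes from exactly one point $(S,T)\in Z$. Thus
$\pi(Z)=Y_r^*$. If this is a hypersurface, then by biduality its general member
is tangent to $Y_r$ at only one point, so $\pi$ is generically injective and
$\deg Y_r^*=H_1^{m-1}\cdot Z$. Otherwise $H_1^{m-1}\cdot Z=0$.
\end{proof}

Let $R$ be the coordinate ring of $C$, and let $R_{p,q}$ be its part of degree
$p$ in $S$ and degree $q$ in $T$. For integers $p,q>0$, the forms of bidegree
$(p,q)$ embed $\P C$ as a projective variety of degree
$(pH_1+qH_2)^{N-2}\cdot\P C$, with Hilbert function $d\mapsto\dim R_{dp,dq}$.
The leading coefficient of the Hilbert polynomial is this degree divided by
$(N-2)!$, so we obtain:

\begin{cor}\label{hilbert}
For all integers $p,q>0$,
$$\lim_{d\to\infty}\frac{\dim R_{dp,dq}}{d^{N-2}}
=\sum_{m=1}^{N-1}\delta(m,n,r)\,
\frac{p^{m-1}}{(m-1)!}\,\frac{q^{N-m-1}}{(N-m-1)!}.$$
\end{cor}

\section{A decomposition of the coordinate ring}\label{ring}

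Let $U\subset\GL_n$ be the group of upper triangular unipotent matrices. We use
the following facts \cite[Lectures 14 and 15]{FH}. A finite dimensional
rational representation of $\GL_n$ is a direct sum of irreducible
representations $V_\lambda$, indexed by the integer sequences
$\lambda_1\ge\dots\ge\lambda_n$. The $U$-invariant vectors of $V_\lambda$ form
a line, on which the diagonal matrices act with weight $\lambda$. Finally,
\begin{equation}\label{weyl}
\dim V_\lambda=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\end{equation}

The group $\GL_n$ acts on $R_{p,q}$ by
$(gf)(S,T)=f(g^\top Sg,\ g^{-1}Tg^{-\top})$. Put $k=n-r$, and let
$\Lambda_\ell(p)$ be the set of integer sequences
$0\le x_1\le\dots\le x_\ell$ with sum $p$.

\begin{proposition}\label{decomposition}
With $\lambda(x,y)=(2x_k,\dots,2x_1,-2y_1,\dots,-2y_r)$,
$$R_{p,q}\cong\bigoplus_{x\in\Lambda_k(p),\ y\in\Lambda_r(q)}V_{\lambda(x,y)}.$$
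\end{proposition}

\begin{proof}
Let $D\subset C$ be the linear space of pairs
$$S=\diag(s_k,\dots,s_1,0,\dots,0),\qquad T=\diag(0,\dots,0,t_1,\dots,t_r).$$
The upper left minors of $S$ of sizes $1,\dots,k$ and the lower right minors of
$T$ of sizes $1,\dots,r$ are $U$-invariant. On $D$ they restrict to the
monomials $s_i\cdots s_k$ and $t_j\cdots t_r$.

At a general point of $C$ these minors are nonzero, so $U$ moves the point into
$D$. Indeed, symmetric Gaussian elimination from the lower right corner brings
$T$ to the above form, with all $t_j\ne0$. Then $ST=0$ confines $S$ to the
upper left $(k\times k)$-block, and elimination within that block diagonalizes
$S$ without changing $T$. Hence a $U$-invariant function on $C$ is determined
by its restriction to $D$.

The monomials $s^xt^y$ on $D$ have the pairwise distinct weights
$\lambda(x,y)$. So the only possible summands of $R_{p,q}$ are the
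$V_{\lambda(x,y)}$ for which $s^xt^y$ has bidegree $(p,q)$ and $\lambda(x,y)$
is weakly decreasing, and each occurs at most once. These conditions say that
$x\in\Lambda_k(p)$ and $y\in\Lambda_r(q)$. When they hold, $s^xt^y$ is the
restriction of a product of the minors above, so $V_{\lambda(x,y)}$ does occur.
\end{proof}

\section{The proof of the theorem}\label{proof}

For $I=\{i_1<\dots<i_\ell\}$ consider the determinant
$$\Delta_I(x_1,\dots,x_\ell)=
\det\left(\frac{(2x_b)^{i_a-1}}{(i_a-1)!}\right)_{1\le a,b\le\ell},$$
a form of degree $|I|-\ell$. By \eqref{weyl}, $\dim V_{\lambda(x,y)}$ is a
polynomial of degree $\binom n2$ in $(x,y)$. Its leading form is the
Vandermonde determinant
\begin{equation}\label{laplace}
\Delta_{\{1,\dots,n\}}(-y_r,\dots,-y_1,x_1,\dots,x_k)
=\sum_I\Delta_I(x)\,\Delta_{I^c}(y),
\end{equation}
where $I$ runs over the $k$-element subsets of $\{1,\dots,n\}$. The equality is
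the Laplace expansion along the first $r$ columns. No signs appear, because the
Laplace sign $(-1)^{|I^c|+\binom{r+1}2}$ cancels the sign
$(-1)^{|I^c|-r+\binom r2}$ that comes from negating and reversing $y$. It
remains to sum each factor.

\begin{proposition}\label{sum}
For every set $I$ of $\ell\ge1$ positive integers,
$$\lim_{p\to\infty}\ \frac1{p^{|I|-1}}\sum_{x\in\Lambda_\ell(p)}\Delta_I(x)
=\frac{\psi_I}{(|I|-1)!}.$$
\end{proposition}

\begin{proof}
Let $K$ be the real cone $0\le x_1\le\dots\le x_\ell$. The expression under the
limit is the Riemann sum $p^{1-\ell}\sum\Delta_I(x/p)$. It tends to the
integral $c$ of $\Delta_I\,dx_1\cdots dx_{\ell-1}$ over the slice $\sum x_a=1$
of $K$. The slice $\sum x_a=u$ gives $cu^{|I|-1}$ instead. We multiply by
$e^{-u}$ and integrate over $u>0$. With $f_i(z)=(2z)^{i-1}e^{-z}/(i-1)!$, the
result is
\begin{align*}
c\,(|I|-1)!&=\int_K\det\bigl(f_{i_a}(x_b)\bigr)\,dx\\
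&=\int_{(0,\infty)^\ell}\ \prod_{a<b}\sgn(x_b-x_a)\prod_af_{i_a}(x_a)\,dx.
\end{align*}
The second line follows by expanding the determinant and permuting the
variables in each term. We must show that this number is $\psi_I$.

For even $\ell$ and distinct $x_a$,
$$\prod_{a<b}\sgn(x_b-x_a)=\Pf\bigl(\sgn(x_b-x_a)\bigr).$$
Indeed, both sides are alternating in $x$, and both equal $1$ when $x$ is
increasing (expand the Pfaffian along its first row and use induction). For odd
$\ell$ we use the same identity after adjoining $x_0=0$, which does not change
the left side. The factors in each term of the Pfaffian involve disjoint sets
of variables, so we may integrate it entry by entry.

The entries in row $0$, if present, become
$\int_0^\infty f_j=2^{j-1}=\psi_{0,j}$ with $j\in I$. The others become
$$g_{i,j}=\int_0^\infty\!\!\int_0^\infty\sgn(y-x)f_i(x)f_j(y)\,dx\,dy$$
with $i<j$ in $I$. Put $h=i+j-1$ and
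$B(w)=\sum_{\nu=i}^{h}\binom h\nu w^\nu(1-w)^{h-\nu}$. Then $B(0)=0$ and
$B(1)=1$, and the derivative telescopes to
$$B'(w)=\frac{h!}{(i-1)!\,(j-1)!}\,w^{i-1}(1-w)^{j-1}.$$
Substituting $x=uw$, $y=u(1-w)$ and integrating over $u$, we get
\begin{align*}
g_{i,j}&=2^{h-1}\int_0^1\sgn(1-2w)B'(w)\,dw
=\sum_{\nu\ge i}\binom h\nu-2^{h-1}\\
&=\sum_{\nu\ge i}\binom{h-1}\nu-\sum_{\nu\le i-2}\binom{h-1}\nu
\end{align*}
by Pascal's rule. The last sum equals $\sum_{\nu\ge j}\binom{h-1}\nu$ by
symmetry, so $g_{i,j}=\psi_{i,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix integers $p,q>0$. By Proposition~\ref{decomposition}, $R_{dp,dq}$ has
$O(d^{n-2})$ summands. The dimension of each differs from its leading form
\eqref{laplace} by $O(d^{\binom n2-1})$, uniformly in $x$ and $y$. Therefore
$$\dim R_{dp,dq}=\sum_I\Bigl(\sum_{x\in\Lambda_k(dp)}\Delta_I(x)\Bigr)
\Bigl(\sum_{y\in\Lambda_r(dq)}\Delta_{I^c}(y)\Bigr)+O(d^{N-3}).$$
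Since $|I^c|=N-|I|$, Proposition~\ref{sum} gives
$$\lim_{d\to\infty}\frac{\dim R_{dp,dq}}{d^{N-2}}
=\sum_I\psi_I\psi_{I^c}\,
\frac{p^{|I|-1}}{(|I|-1)!}\,\frac{q^{N-|I|-1}}{(N-|I|-1)!}.$$
This polynomial agrees with the one in Corollary~\ref{hilbert} at all positive
integers $p,q$, so the two have the same coefficients.
\end{proof}

\begin{example}
Take $n=3$ and $r=2$. Then $x_1=p$ and $y_1+y_2=q$, and \eqref{laplace} equals
$4(p+y_1)(p+y_2)(y_2-y_1)$. Its integral over $0\le y_1\le q/2$ is
$$3\,\frac{q^4}{4!}+6\,p\,\frac{q^3}{3!}+4\,\frac{p^2}{2!}\,\frac{q^2}{2!}.$$
We read off
$$\delta(1,3,2)=3,\qquad\delta(2,3,2)=6,\qquad\delta(3,3,2)=4.$$
These are the degree of the determinant, the class of a smooth plane cubic and
the class of Cayley's cubic surface.
\end{example}

\end{document}
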